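# Eternal forced mean curvature flows - Compactness without blow-up

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short proof of Smith's theorem that pinched eternal forced mean curvature flows in a compact hyperbolic manifold are compact modulo broken trajectories. The proof uses no blow-up analysis, and it applies to a somewhat larger class of forcing terms.

## 1 - Introduction.

**Background:** Let $M$ be a compact Riemannian manifold and let $h$ be a smooth function on $M$. Spheres in $M$ of mean curvature $h$ are critical points of an area-minus-volume functional, whose complete gradient lines are the eternal mean curvature flows with forcing term $h$. To count these spheres by Morse homology (cf. [11]), one needs the gradient lines to be compact up to breaking. Smith obtains this in [12] for pinched convex spheres in hyperbolic manifolds.

The argument of [12] bounds the curvature by point selection and blow-up. It excludes the blow-up limit using Hamilton's theorem [7] on complete pinched hypersurfaces and Huisken's work [9] on contracting convex hypersurfaces. It also requires explicit estimates in the Kleinian model and a separate compactness theorem for stationary solutions. The sequel [13] treats flat tori under an additional non-collapsing hypothesis, again by blow-up.

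In this note the flows are written as uniformly Lipschitz radial graphs, so that textbook interior estimates give smooth limits. A single lower bound for the mean curvature then shows that these limits are admissible.

**The data:** Let $M=\mathbb H^{n+1}/\Gamma$ be a compact hyperbolic manifold, where $n\geqslant2$, as is implicit in [12]. We identify functions on $M$ with their lifts, and we set:
$$\mathcal H=\left\{h\in C^\infty(M)\ \middle|\ h>7(n+1),\ \|D^2h\|<6h\right\},$$
where $\|\cdot\|$ is the operator norm. The class of [12] is contained in $\mathcal H$. Indeed, it is defined by the same Hessian bound, a gradient bound, and the condition:
$$h>\coth\left(\sqrt{\tfrac8{27}}\,\tfrac1{(n+1)(n+2)}\right),$$
whose right-hand side exceeds $\sqrt{27/8}\,(n+1)(n+2)>7(n+1)$.

**Pinched immersions:** For an immersion of $S^n$ into $M$, let $N$ be the outward unit normal, $A$ the shape operator, $\lambda_1\leqslant\dots\leqslant\lambda_n$ its eigenvalues and $H$ their average. By Alexander's theorem [1], if $\lambda_1>0$ everywhere, then the immersion lifts to an embedding onto the boundary of a compact convex body $K\subseteq\mathbb H^{n+1}$, unique up to $\Gamma$. Its **outradius** is the radius of the smallest ball containing $K$.

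Let $\mathcal C$ be the space of immersions, modulo reparametrisation and with the smooth topology, which satisfy:
$$\lambda_1>\tfrac12H>0,\qquad \operatorname{Outrad}<R_0:=\tanh^{-1}(1/\sqrt3).$$
For $h\in\mathcal H$, let $\mathcal Z_h$ be the set of elements of $\mathcal C$ along which $H=h$.

**The gradient flow:** An **$h$-trajectory** is a map $I:\mathbb R\to\mathcal C$ which is given by a smooth family $X$ of immersions satisfying:
$$\langle\partial_tX,N\rangle=h-H.\tag{1}$$
This is the gradient flow of $\mathcal V_h:=\frac1n\operatorname{Area}(\partial K)-\int_Kh$, and along it:
$$\frac{d}{dt}\mathcal V_h(I(t))=-\int_{\partial K_t}(h-H)^2.\tag{2}$$
Convergence of flows will always mean smooth convergence, modulo reparametrisation, over compact intervals of time.

**Compactness for trajectories:** Let $I_\pm$ denote the set of limit points of $I(t)$ as $t\to\pm\infty$.

**Proposition 1.1**

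*For $h\in\mathcal H$ and every $h$-trajectory $I$, the sets $I_\pm$ are non-empty, connected subsets of $\mathcal Z_h$. If $\mathcal Z_h$ is discrete, then it is finite, $I_\pm$ are points, and $I(t)\to I_\pm$ as $t\to\pm\infty$.*

A **broken $h$-trajectory** is a finite sequence $(J_1,\dots,J_l)$ of $h$-trajectories with $J_{j,+}=J_{j+1,-}$ for $j<l$. The following result contains Theorem 1.2 of [12].

**Theorem 1.2**

*Let $h_m\in\mathcal H$ converge smoothly to $h_0\in\mathcal H$, and let $I_m$ be an $h_m$-trajectory. Suppose that $\mathcal Z_{h_0}$ is discrete. After passing to a subsequence, there exist a broken $h_0$-trajectory $(J_1,\dots,J_l)$ and times $t_{m,1}<\dots<t_{m,l}$ such that:*

*(i) $I_m(\cdot+t_{m,j})$ converges to $J_j$ for each $j$;*

*(ii) the sets $I_{m,-}$ and $I_{m,+}$ converge to the points $J_{1,-}$ and $J_{l,+}$ respectively; and*

*(iii) $I_{m,-}=J_{1,-}$ and $I_{m,+}=J_{l,+}$ whenever $I_{m,\pm}\subseteq\mathcal Z_{h_0}$, and in particular whenever $h_m=h_0$.*

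*Technical Remark:* We follow the arXiv version of [12], whose definition of convergence asks for the equalities in (iii) for all $m$. When the forcing term varies, they can only be understood in the sense of (ii): if $h_m=h_0+1/m$, then $\mathcal Z_{h_m}$ and $\mathcal Z_{h_0}$ are disjoint. Also, the proof of Proposition 4.2 of [12] uses $\|D^2h\|\leqslant h/6$, whereas the theorem is stated for $\|D^2h\|<6h$. We prove it under the stated, weaker hypothesis.

**A note on the methods:** The use of spherical barriers, of Andrews' width estimate [2] in the Kleinian model, and of the maximum principle for the pinching is taken from [12]. We prove what we need of each. The principle that inner and outer radius bounds control the curvature of a convex flow goes back to Tso [14], and is used for compactness of ancient flows by Bourni, Langford and Lynch [6].

The two-point computation of Section 3 is that of Andrews [3] (cf. also [5]), in the hyperbolic form due to Andrews, Han, Li and Wei [4], with a forcing term added. The idea of using non-collapsing to keep limits of forced flows admissible is due to Smith [13]. There non-collapsing is a hypothesis. Here we derive it by maximising over a compact family of flows, in the spirit of Haslhofer and Kleiner [8]. Section 4 is a version of the usual breaking argument of Morse theory.

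## 2 - The Space of Weak Trajectories.

Fix a compact subset $Q\subseteq\mathcal H$. By a **convex flow** we mean a smooth family $(K_t)_{t\in\mathbb R}$ of compact convex bodies in $\mathbb H^{n+1}$, of outradius at most $R_0$, whose boundaries $\Sigma_t$ satisfy (1) for some $h\in Q$. We identify flows which differ by an element of $\Gamma$, so that every trajectory with forcing term in $Q$ is a convex flow.

**Lemma 2.1**

*For every convex flow and every time $t$:*

*(i) if $K_t$ contains a ball of radius $r$, then $\coth r\geqslant\min h$;*

*(ii) if $K_t$ lies in a ball of radius $r$, then $\coth r\leqslant\max h$; and*

*(iii) if $B(o,2\rho)\subseteq K_t$, then $B(o,\rho)\subseteq K_s$ for $t\leqslant s\leqslant t+\rho\tanh\rho$.*

**Proof:** Let $r_-(s)$ and $r_+(s)$ be the least and greatest distances from the centre $o$ of the ball to $\Sigma_s$. These functions are locally Lipschitz. At a farthest point, $H\geqslant\coth r_+$. At a nearest point, $H\leqslant\coth r_-$, provided that $o$ is interior to $K_s$. Hence, almost everywhere, and with the same proviso for $r_-$:
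$$r_-'\geqslant\min h-\coth r_-,\qquad r_+'\leqslant\max h-\coth r_+.$$
If (i) failed, $r_-$ would tend to infinity, contrary to the outradius bound. If (ii) failed, $r_+$ would reach zero in finite time. Finally, $r_-'\geqslant-\coth\rho$ as long as $r_-\geqslant\rho$, which gives (iii). $\square$

Write $\Lambda=\frac1n\sum\lambda_i^2$. The inequality $\lambda_1\geqslant H/2$ implies:
$$0\leqslant\lambda_1\leqslant\lambda_n\leqslant\tfrac{n+1}2H,\qquad H^2\leqslant\Lambda\leqslant\tfrac{n+1}2H^2.\tag{3}$$

**Lemma 2.2**

*There exists $\rho>0$, depending only on $n$ and $Q$, such that along every trajectory with forcing term in $Q$, each $K_t$ contains a ball of radius $2\rho$.*

**Proof:** Use the Kleinian model, centred so that $K=K_t$ lies in the Euclidean ball of radius $1/\sqrt3$. On this ball the hyperbolic and Euclidean metrics are uniformly equivalent, and they have the same totally geodesic hyperplanes.

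The two second fundamental forms of $\partial K$ at a point are therefore proportional. Indeed, each is a multiple of the Hessian at that point of $f|_{\partial K}$, where $f$ is an affine function defining the tangent hyperplane. Since $\lambda_n\leqslant(n+1)\lambda_1$ by (3), the Euclidean principal radii at each point differ by at most a factor $\kappa=\kappa(n)$.

We now follow Andrews [2]. Let $s:S^n\to\mathbb R$ be the Euclidean support function of $K$. The principal radii are the eigenvalues of $\mathfrak r=\nabla^2s+s\,g_{S^n}$. Let $S$ be a great $2$-sphere through a point $e\in S^n$, and let $\theta$ be the distance from $e$. Then $\mathfrak r(\partial_\theta,\partial_\theta)=s_{\theta\theta}+s$, and integration by parts along the meridians gives:
$$\int_S\mathfrak r(\partial_\theta,\partial_\theta)=2\pi\big(s(e)+s(-e)\big).$$
The right-hand side is $2\pi$ times the width of $K$ in the direction $e$. Any two directions lie on a common $S$, so any two widths differ by at most the factor $\kappa$.

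The greatest width is the diameter, which is bounded below by Lemma 2.1 (ii). The least width $w$ is thus also bounded below. The result follows, since a convex body in $\mathbb R^{n+1}$ of least width $w$ contains a ball of radius $w/(n+2)$ (cf. Lemma 5.4 of [2]). $\square$

Fix this $\rho$. A **weak trajectory** is a convex flow, together with its forcing term, such that $\lambda_1\geqslant H/2$ everywhere and every $K_t$ contains a ball of radius $2\rho$. The set $\mathcal W$ of weak trajectories is invariant under time translation, and it contains all trajectories with forcing term in $Q$.

We recall the interior estimates for quasilinear parabolic equations (the Hölder gradient estimate, Theorem 12.3 of [10], followed by the Schauder estimates, Theorem 4.9 of [10]). Let $u$ be a smooth solution in a cylinder of:
$$u_t=a^{ij}(x,u,Du)u_{ij}+b(x,u,Du).$$
Suppose that $u$ and $Du$ are bounded, and that over the corresponding range the coefficients are smooth and $(a^{ij})$ is uniformly positive definite. Then each derivative of $u$ is bounded on each compact subset of the cylinder. The bound depends only on its order, the subset, the bounds on $u$ and $Du$, the ellipticity constants, and bounds for the coefficients and their derivatives.

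**Proposition 2.3**

*Every sequence in $\mathcal W$ has a subsequence converging to an element of $\mathcal W$.*

**Proof:** Let $3\tau=\rho\tanh\rho$. Given a weak trajectory and a time $t_0$, Lemma 2.1 (iii) provides a point $o$ such that:
$$B(o,\rho)\subseteq K_t\subseteq B(o,2R_0)\qquad\text{for }t\in[t_0,t_0+3\tau].$$
For these times, $\Sigma_t$ is the radial graph about $o$ of a function $u(\cdot,t):S^n\to[\rho,2R_0]$. By convexity, its tangent hyperplanes lie at distance at least $\rho$ from $o$, that is, $\langle\partial_r,N\rangle\sinh u\geqslant\sinh\rho$. Thus:
$$\left(1+\frac{|\nabla u|^2}{\sinh^2u}\right)^{1/2}=\frac1{\langle\partial_r,N\rangle}\leqslant\frac{\sinh 2R_0}{\sinh\rho}.$$
In local coordinates on $S^n$, equation (1) takes the form:
$$u_t=\tfrac1n g^{ij}u_{ij}+b(x,u,Du),\qquad g=du^2+\sinh^2(u)\,g_{S^n},$$
where $b$ is smooth, with bounds depending only on $Q$. The interior estimates therefore bound all derivatives of $u$ over $[t_0+\tau,t_0+2\tau]$, independently of $t_0$ and of the flow. In particular, the speed is uniformly bounded at all times.

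Given a sequence in $\mathcal W$, use $\Gamma$ to place the bodies at time $0$ in a fixed compact set. By the speed bound, they remain in a bounded set over each bounded time interval. Cover $\mathbb R$ by countably many intervals $]t_0+\tau,t_0+2\tau[$. By the Arzelà-Ascoli Theorem and a diagonal argument, along a subsequence the forcing terms converge, and so do the centres $o$ and the functions $u$ of each interval. The conditions defining $\mathcal W$ all pass to the limit. $\square$

## 3 - The Lower Bound for the Mean Curvature.

We now show that weak trajectories take their values in $\mathcal C$. View $\mathbb H^{n+1}$ as the upper sheet of $\langle X,X\rangle=-1$ in Minkowski space, and parametrise the flow so that $\partial_tX=VN$, where $V=h-H$. Let $\nabla$ and $\Delta$ be the covariant derivative and Laplacian of $\Sigma_t$. The standard variation formulae and the Gauss, Codazzi and Simons identities read:
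$$\begin{aligned}
\partial_tX&=VN,&\tfrac1n\Delta X&=X-HN,\\
\partial_tN&=VX-\nabla V,&\tfrac1n\Delta N&=\nabla H-\Lambda N+HX,\\
\partial_tA&=V(\mathrm{Id}-A^2)-\nabla^2V,\qquad&\tfrac1n\Delta A&=\nabla^2H+H(\mathrm{Id}+A^2)-(\Lambda+1)A.
\end{aligned}$$
Set $L=\partial_t-\frac1n\Delta$, $h_N=\langle Dh,N\rangle$ and $c=\Lambda+1+h_N$. We have $\nabla h=Dh-h_NN$ and $\nabla^2h=D^2h-h_NA$, where $D^2h$ is restricted to $T\Sigma_t$. Hence:
$$LX=hN-X,\qquad LN=(c-1)N+(h-2H)X-Dh,\tag{4}$$
$$LA=cA-hA^2+(h-2H)\mathrm{Id}-D^2h.\tag{5}$$
We also have $|Dh|\leqslant\sqrt6\,h$. Indeed, at a point of $M$ where $v=D\log h$ has maximal length, $0=(D^2\log h)(v,v)\leqslant6|v|^2-|v|^4$.

For distinct points $x,y\in\Sigma_t$ at hyperbolic distance $d$, define:
$$\delta=-1-\langle x,y\rangle=\cosh d-1,\qquad k(x,y)=-\langle N(x),y\rangle/\delta.$$
The ball of radius $r$ tangent to $\Sigma_t$ at $x$ on the inner side has centre $x\cosh r-N(x)\sinh r$. Taking the inner product of this centre with $y$ shows that $y$ lies outside the open ball exactly when $k(x,y)\leqslant\coth r$, with equality when $y$ is on its boundary. If this holds for all $y$, then the ball lies in $K_t$. Lemma 2.1 (i) therefore gives, for every $x$:
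$$\sup_{y\neq x}k(x,y)\geqslant\min h>7(n+1)\geqslant21.\tag{6}$$
To bound $H$ from below, it thus suffices to bound $k$ from above in terms of $H$. For this we use a two-point analogue of (5).

**Lemma 3.1**

*Let $\phi$ be a smooth function along a weak trajectory such that $k(x,y)\leqslant\phi(x)$ at all times and for all $x\neq y$. If equality holds for some pair $(x,y)$ at some time, then, at $x$ and at that time:*
$$L\phi\leqslant c\phi-h\phi^2+11h.$$

**Proof:** Quantities written without an argument are evaluated at $x$. The function:
$$Z:=\phi\delta+\langle N,y\rangle=\langle N-\phi x,y\rangle-\phi$$
is non-negative, and it vanishes at the given pair and time. Let $(e_i)$ be an orthonormal basis of principal directions at $x$, and write $a_i=\langle e_i,y\rangle$ and $\phi_i=\nabla_{e_i}\phi$. The vanishing of $Z$ and of its derivative in $x$ give:
$$\langle N,y\rangle=-\phi\delta,\qquad\phi_i\delta=(\phi-\lambda_i)a_i.\tag{7}$$

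By (6), $\phi=\coth r>21$ for some $r>0$, and a ball of radius $r$ inside $K_t$ touches $\Sigma_t$ at both $x$ and $y$. In particular, $\lambda_i\leqslant\phi$, so that $\phi_ia_i\geqslant0$. Moreover, $d\leqslant2r<1/10$.

The reflection exchanging $x$ and $y$ preserves this ball. It therefore sends $(e_i)$ to an orthonormal basis $(e_i')$ of $T_y\Sigma_t$, and $N$ to $N(y)$. Explicitly:
$$e_i'=e_i+\frac{a_i}\delta(x-y),\qquad N(y)-\phi y=N-\phi x.$$
Let $L_x$ and $L_y$ denote $L$ acting through $x$ and through $y$ respectively. By (4) and (7):
$$\begin{aligned}
L_xZ&=\delta L\phi+\langle LN-\phi Lx,y\rangle+\tfrac2n\textstyle\sum_i\phi_ia_i\\
&\geqslant\delta\,(L\phi-c\phi+h\phi^2-h+2H)-h+2H-\phi-\langle Dh,y\rangle,\\
L_yZ&=\langle N(y)-\phi y,\ h(y)N(y)-y\rangle=h(y)-\phi,\\
\nabla_{e_i}\nabla_{e_i'}Z&=\langle(\lambda_i-\phi)e_i-\phi_ix,\ e_i'\rangle=(\lambda_i-\phi)(1-a_i^2/\delta)-\phi_ia_i=\lambda_i-\phi.
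\end{aligned}$$
At the minimum, $\partial_tZ=0$ and the Hessian of $Z$ is non-negative on each vector $(e_i,e_i')$. Hence:
$$0\geqslant L_xZ+L_yZ-\tfrac2n\textstyle\sum_i\nabla_{e_i}\nabla_{e_i'}Z\geqslant\delta\,(L\phi-c\phi+h\phi^2-h+2H)+E,$$
where $E=h(y)-h-\langle Dh,y\rangle$.

Let $f:[0,d]\to\mathbb R$ be the restriction of $h$ to the geodesic from $x$ to $y$. Since $|f'|\leqslant\sqrt6f$ and $d<1/10$, we have $f\leqslant\frac32f(0)$, and so $|f''|\leqslant9f(0)$. By Taylor's Theorem:
$$E=f(d)-f(0)-f'(0)\sinh d\geqslant-\tfrac92hd^2-\sqrt6\,h(\sinh d-d)\geqslant-5hd^2\geqslant-10h\delta.$$
Since $H\geqslant0$, the result follows. $\square$

**Proposition 3.2**

*Along every weak trajectory, $k(x,y)\leqslant\frac35(n+1)(H(x)+1)$. In particular, $H>10$.*

**Proof:** Let $C$ be the supremum of $k(x,y)/(H(x)+1)$ over all weak trajectories, all times and all pairs $x\neq y$. Suppose that $C>\frac35(n+1)$.

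Translate a maximising sequence to time $0$. By Proposition 2.3, we may assume that the flows converge in $\mathcal W$ and that the pairs converge to a pair $(x,y)$. If $x=y$, then Taylor's Theorem and (3) bound the upper limit of $k$ along the sequence by $\lambda_n(x)\leqslant\frac{n+1}2H(x)$, contradicting our assumption on $C$. Hence $x\neq y$, and $C$ is finite and attained.

Lemma 3.1 thus applies to the limit flow with $\phi=C(H+1)$. The trace of (5) gives $LH\geqslant cH-h\Lambda-5h-2H$, and $c\leqslant\Lambda+3h$. Therefore, at $x$:
$$h\phi^2\leqslant c\phi-L\phi+11h\leqslant C\big((h+1)\Lambda+2H+8h\big)+11h.$$
Dividing by $Ch$ and expanding $\phi^2/C$ yields:
$$CH^2+CH+\phi\leqslant\Big(1+\frac1h\Big)\Lambda+\frac2hH+\Big(8+\frac{11}C\Big).$$
However, by (3) and (6):
$$CH^2\geqslant\frac{22}{21}\cdot\frac{n+1}2H^2\geqslant\Big(1+\frac1h\Big)\Lambda,\qquad CH\geqslant\frac2hH,\qquad\phi>21>8+\frac{11}C.$$
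This contradiction proves the first assertion. Together with (6), it gives $H+1>35/3$, and the second assertion follows. $\square$

**Proposition 3.3**

*Every weak trajectory is a trajectory.*

**Proof:** By Proposition 3.2, $\lambda_1\geqslant H/2>5$, so the sectional curvatures of $\Sigma_t$ exceed $24$. By the Bonnet-Myers Theorem, its diameter, and hence its outradius, is at most $\pi/\sqrt{24}<0.65<R_0$.

It remains to show that the non-negative tensor $P=2A-H\,\mathrm{Id}$ is positive. Suppose that $Pe=0$ for some unit vector $e$ at some point and time. Extend $e$ by parallel transport along the geodesics of $\Sigma_t$ from that point, and smoothly in time. Then $\langle Pe,e\rangle$ has a minimum there, and so $\langle(LP)e,e\rangle\leqslant0$. On the other hand, $Ae=\frac12He$, so (5) and (3) give:
$$\begin{aligned}
\langle(LP)e,e\rangle&=h\big(\Lambda-\tfrac12H^2\big)+h-2H-2D^2h(e,e)+\tfrac1n\operatorname{tr}_{\Sigma_t}D^2h\\
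&\geqslant h\big(\tfrac12H^2-17\big)-2H.
\end{aligned}$$
This is positive, since $H>10$ and $h>1$, and we have a contradiction. $\square$

## 4 - The Breaking of Trajectories.

By Propositions 2.3 and 3.3, every sequence of trajectories with forcing terms in $Q$ subconverges to a trajectory. In particular, the set $\mathcal S\subseteq\mathcal C$ of all their time slices is sequentially compact, and $\mathcal V_h$ is bounded on $\mathcal S$, uniformly for $h\in Q$.

We give $\mathcal S$ the Hausdorff distance between lifts, minimised over $\Gamma$. By compactness, convergence in this metric is equivalent to smooth convergence. Only these facts and (2) are needed in what follows.

**Proof of Proposition 1.1:** Take $Q=\{h\}$. Each of $I_\pm$ is a decreasing intersection of non-empty, compact, connected sets, and is therefore non-empty and connected.

The function $\mathcal V_h\circ I$ is monotone and bounded. Thus, if $t_m\to\pm\infty$, then $\mathcal V_h$ is constant along any limit of the translates $I(\cdot+t_m)$. By (2), such a limit is stationary, and so $I_\pm\subseteq\mathcal Z_h$.

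Finally, the elements of $\mathcal Z_h$ are constant trajectories, so $\mathcal Z_h$ is a closed subset of $\mathcal S$. If it is discrete, then it is finite, and the connected sets $I_\pm$ are points. By compactness of $\mathcal S$, $I(t)$ converges to these points. $\square$

**Proof of Theorem 1.2:** Take $Q=\{h_0,h_1,h_2,\dots\}$, and write $\mathcal Z$ for the finite set $\mathcal Z_{h_0}$.

**Step 1:** A **chain of length $l\geqslant0$** consists of a subsequence of $(I_m)$ and times $t_{m,1}<\dots<t_{m,l}$ such that $t_{m,j+1}-t_{m,j}\to\infty$ and each $I_m(\cdot+t_{m,j})$ converges to a non-constant $h_0$-trajectory $J_j$.

Choose $\epsilon>0$ smaller than every positive difference of values of $\mathcal V_{h_0}$ on $\mathcal Z$. By (2) and Proposition 1.1, $\mathcal V_{h_0}\circ J_j$ drops by more than $\epsilon$ over some compact interval. For large $m$, $\mathcal V_{h_m}\circ I_m$ therefore drops by more than $\epsilon$ over each of $l$ disjoint intervals. These functions are monotone and uniformly bounded, so $l$ is bounded. We fix a chain of maximal length.

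**Step 2:** We claim that for every $\eta>0$ there exists $T$ such that:
$$\operatorname{dist}(I_m(t),\mathcal Z)<\eta\quad\text{whenever }m\geqslant T\text{ and }|t-t_{m,j}|\geqslant T\text{ for all }j.\tag{8}$$
Otherwise, along a subsequence, there are times $s_m$ with $\operatorname{dist}(I_m(s_m),\mathcal Z)\geqslant\eta$ and $|s_m-t_{m,j}|\to\infty$ for all $j$. We may assume that $s_m$ occupies a fixed position in the ordering of the $t_{m,j}$, and that $I_m(\cdot+s_m)$ converges. The limit is not in $\mathcal Z$ at time $0$, so it is non-constant. Inserting $s_m$ then lengthens the chain, contrary to maximality.

**Step 3:** Let $\eta$ be so small that the open balls of radius $\eta$ about the points of $\mathcal Z$ are disjoint.

Suppose first that $l\geqslant1$. Increase $T$ so that $J_j(\pm T)$ lies in the ball about $J_{j,\pm}$ for every $j$. For large $m$, the same is true of $I_m(t_{m,j}\pm T)$. Removing the intervals $]t_{m,j}-T,t_{m,j}+T[$ from $\mathbb R$ leaves $l+1$ intervals. By (8) and connectedness, $I_m$ maps each of these into a single ball.

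For the bounded intervals, this gives $J_{j,+}=J_{j+1,-}$. Thus $(J_1,\dots,J_l)$ is a broken trajectory satisfying (i). For the two unbounded intervals, it shows that $I_{m,-}$ and $I_{m,+}$ lie within distance $\eta$ of $J_{1,-}$ and $J_{l,+}$ respectively. Since $\eta$ is arbitrarily small, (ii) follows.

If $l=0$, then by maximality a subsequence of $(I_m)$ converges to a constant trajectory $J$. By (8) and connectedness, $I_m(\mathbb R)$ lies in the ball of radius $\eta$ about $J(0)$ for large $m$. Hence (i) and (ii) hold for the broken trajectory $(J)$, with $t_{m,1}=0$.

In either case, since $\mathcal Z$ is finite, (iii) follows from (ii) after discarding finitely many terms. $\square$

## 5 - Bibliography.

[1] Alexander S., Locally convex hypersurfaces of negatively curved spaces, *Proc. Amer. Math. Soc.* **64** (1977), no. 2, 321–325

[2] Andrews B., Contraction of convex hypersurfaces in Euclidean space, *Calc. Var. Partial Differential Equations* **2** (1994), no. 2, 151–171

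[3] Andrews B., Noncollapsing in mean-convex mean curvature flow, *Geom. Topol.* **16** (2012), 1413–1418

[4] Andrews B., Han X., Li H., Wei Y., Non-collapsing for hypersurface flows in the sphere and hyperbolic space, *Ann. Sc. Norm. Super. Pisa Cl. Sci. (5)* **14** (2015), no. 1, 331–338

[5] Andrews B., Langford M., McCoy J., Non-collapsing in fully non-linear curvature flows, *Ann. Inst. H. Poincaré Anal. Non Linéaire* **30** (2013), no. 1, 23–32

[6] Bourni T., Langford M., Lynch S., Collapsing and noncollapsing in convex ancient mean curvature flow, *J. Reine Angew. Math.* **801** (2023), 273–305

[7] Hamilton R. S., Convex hypersurfaces with pinched second fundamental form, *Comm. Anal. Geom.* **2** (1994), no. 1, 167–172

[8] Haslhofer R., Kleiner B., On Brendle's estimate for the inscribed radius under mean curvature flow, *Int. Math. Res. Not.* (2015), 6558–6561

[9] Huisken G., Contracting convex hypersurfaces in Riemannian manifolds by their mean curvature, *Invent. Math.* **84** (1986), no. 3, 463–480

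[10] Lieberman G. M., *Second order parabolic differential equations*, World Scientific, River Edge, NJ, (1996)

[11] Schwarz M., *Morse homology*, Progress in Mathematics, **111**, Birkhäuser Verlag, Basel, (1993)

[12] Smith G., Eternal forced mean curvature flows I - A compactness result, arXiv:1203.0544; *Geom. Dedicata* **176** (2015), 11–29

[13] Smith G., Eternal forced mean curvature flows III - Morse homology, arXiv:1601.03437

[14] Tso K., Deforming a hypersurface by its Gauss-Kronecker curvature, *Comm. Pure Appl. Math.* **38** (1985), 867–882
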